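\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{stmt}{}[section]
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{definition}{\begin{stmt}{\bf Definition.}}{\end{stmt}}
\newenvironment{problem}{\begin{stmt}{\bf Problem.}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Aut}{Aut}
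\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\title{Normal split submanifolds of varieties with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth variety with an action of a reductive group, and let $M \subset X$ be a projective submanifold with split normal sequence. We show that neither the complexity nor the sum of complexity and rank increases when passing from $X$ to $M$. In particular, if $X$ is spherical, then $M$ is spherical of at most the same rank; rank zero is the theorem of Floris and H\"oring. If $X$ is horospherical or toric, so is $M$. If $X \simeq G/P$, the Picard number of $M$ is at most the rank of $G$.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold $M$ of a smooth variety $X$ is called normal split if the sequence
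$$
0 \rightarrow T_M \rightarrow T_X \otimes \sO_M \rightarrow N_{M/X} \rightarrow 0
$$
splits. For projective $M$ this is a strong condition. In $X=\PP^n$ it is satisfied only by linear subspaces \cite{vdV59}, and Floris and H\"oring proved that a normal split submanifold of a rational homogeneous space is rational homogeneous \cite[Thm.1.2]{FH22}. It is not clear how $M$ acquires its automorphisms: the graph in $\PP^1 \times \PP^1$ of a general rational function of high degree is normal split, although no positive-dimensional group of automorphisms of $\PP^1 \times \PP^1$ preserves it. This leads to the following

\begin{problem}
Let $G$ be a connected reductive group acting on a smooth variety $X$, and let $M \subset X$ be a normal split projective submanifold. How much of the symmetry of $X$ is inherited by $M$?
\end{problem}

Most of the earlier work concerns homogeneous $X$. Before \cite{FH22}, rational homogeneity had been established by Jahnke for submanifolds of quadrics and Grassmannians \cite{Jah05}, and by Ding for a large class of spaces $G/P$ of Picard number one \cite{Din22}. Ding also showed that a normal split submanifold of an irreducible compact Hermitian symmetric space is Hermitian symmetric. The normal split divisors in $G/P$ are classified in \cite{FH24}. For certain blow-ups of $\PP^n$ see \cite{Jah05} and the references in \cite{FH22}.

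We answer the problem for arbitrary $X$ in terms of the two basic invariants of a $G$-variety. The {\em complexity} $c_G(X)$ is the codimension of a general orbit of a Borel subgroup. The {\em rank} $r_G(X)$ is the integer such that $c_G(X)+r_G(X)$ is the codimension of a general orbit of a maximal unipotent subgroup.

\begin{theorem} \label{theorem-main}
Let $G$ be a connected reductive group acting on a smooth variety $X$, and let $M \subset X$ be a normal split projective submanifold. Let $L$ be a maximal connected reductive subgroup of $\Aut^0(M)$. Then
$$
c_L(M) \leq c_G(X) \qquad \mbox{and} \qquad c_L(M)+r_L(M) \leq c_G(X)+r_G(X).
$$
\end{theorem}

The variety $X$ need not be complete, and $M$ need not meet the general orbits. One has $c_G(X)=r_G(X)=0$ exactly when $X \simeq G/P$, so the theorem of Floris and H\"oring is the case where both right hand sides vanish. Both inequalities are sharp, and the rank alone can increase (Remark \ref{remark-sharp}).

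Recall that $X$ is {\em spherical} if $c_G(X)=0$. A spherical variety is {\em horospherical} if some point of its open orbit is fixed by a maximal unipotent subgroup, and {\em toric} if $G$ is a torus. Each of these classes is preserved:

\begin{theorem} \label{theorem-spherical}
In the situation of Theorem \ref{theorem-main} the following holds.
\begin{enumerate}[\rm (a)]
\item If $X$ is spherical of rank $r$, then $M$ is a spherical $L$-variety of rank at most $r$.
\item If $X$ is horospherical, then $M$ is a horospherical $L$-variety.
\item If $X$ is toric, then $M$ is toric.
\end{enumerate}
\end{theorem}

For homogeneous $X$ we also strengthen the conclusion of \cite{FH22}:

\begin{theorem} \label{theorem-picard}
Let $X \simeq G/P$ with $G$ semisimple and $P$ parabolic, and let $M \subset X$ be a normal split projective submanifold. Then $M$ is rational homogeneous of Picard number $\rho(M) \leq \rk G$.
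\end{theorem}

Equality holds for $M=X=G/B$, and also for $(\PP^1)^n$ in the Lagrangian Grassmannian of $(\C^2)^{\oplus n}$. Our results concern $M$ as an abstract variety; we do not classify the embeddings.

Let us explain the proof of Theorem \ref{theorem-main}. For homogeneous $X$ the bundle $T_M$ is globally generated, and it only remains to exclude an abelian factor. In general one can still restrict vector fields to $M$ and project them to $T_M$, as in \cite{Din22}. However the resulting map $\sigma: \frg \rightarrow H^0(M,T_M)$ need not respect Lie brackets, and $\Aut^0(M)$ need not be reductive or even linear. Following \cite{FH22} we use the splitting to pass to the cotangent bundle of $X$. In place of the isotropy of the fibres of the Springer map used there, we write the Liouville form in a normal form that records $c_G(X)$ and $r_G(X)$. This normal form requires no group action on the variety carrying it, so it restricts to $T^*M$. The main point is that it also survives degenerations (Lemma \ref{lemma-specialise}). We degenerate $M$ to a variety on which the unipotent radical of $\Aut^0(M)$ acts trivially, and compare the normal form with Knop's description of the moment map \cite{Kno90}. Deformation to the normal bundle has been used to compare invariants of Hamiltonian actions by Timashev and Zhgoon \cite{TZ11}.

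Theorem \ref{theorem-spherical} is completed in Section \ref{section-horo} by taking residues. Theorem \ref{theorem-picard} is proved in Section \ref{section-picard}, where we combine Kempf's optimal cocharacters \cite{Kem78} with Helly's theorem.

\section{Notation and basic facts}

The ground field is $\C$. Varieties are irreducible, and submanifolds are smooth subvarieties. \'Etale morphisms of varieties are not required to be surjective. We fix a Borel subgroup $B=TU$ of $G$, with Weyl group $W$. Lie algebras are denoted by the corresponding Gothic letters, and we identify $\ft^*$ with $(\fb/\fu)^* \subset \fb^*$.

Every $\xi \in \frg^*$ has a conjugate $g^{-1}\xi$ that vanishes on $\fu$. The element $(g^{-1}\xi)|_{\fb} \in \ft^*$ then has the same image as $\xi$ in $\frg^*/\!/G = \ft^*/W$. Each fibre of $\frg^* \rightarrow \ft^*/W$ is a finite union of orbits. If $\sO \supset \C$ is a discrete valuation ring with uniformiser $z$ and fraction field $K$, every $g \in G(K)$ has an Iwasawa decomposition
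\begin{equation} \label{iwasawa}
g = g_0 \, \gamma(z) \, n, \qquad g_0 \in G(\sO), \quad \gamma \mbox{ a cocharacter of } T, \quad n \in U(K).
\end{equation}

For a $B$-variety $V$, let $c(V)$ be the transcendence degree of $\C(V)^B$, and let $r(V)$ be the rank of the group of weights of the $B$-eigenfunctions in $\C(V)$. By Rosenlicht's theorem $c(V)$ and $c(V)+r(V)$ are the minimal codimensions of a $B$-orbit and of a $U$-orbit respectively.

\begin{theorem} \label{theorem-vinberg} {\rm (\cite{Vin86}, \cite[Sect.2]{Kno95}, \cite[Thm.5.7]{Tim11})}
If $V$ is a $B$-stable subvariety of a $G$-variety $X$, then $c(V) \leq c_G(X)$ and $r(V) \leq r_G(X)$.
\end{theorem}

Let an algebraic group act on a smooth variety $X$. We write $a_x \in T_xX$ for the value at $x$ of the vector field given by an element $a$ of the Lie algebra. The total space $T^*X$ carries the Liouville form $\theta_X$, the symplectic form $d\theta_X$, and the moment map $\mu_X$ defined by $\langle \mu_X(x,p), a\rangle = p(a_x)$. The kernel of $d\mu_X$ at a point is the symplectic orthogonal of the orbit through that point. If $y$ and $g$ are morphisms from a smooth variety to $T^*X$ and to the group, the product rule gives
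\begin{equation} \label{gauge}
(g \cdot y)^* \theta_X = y^* \theta_X + \langle \mu_X(g \cdot y), dg \, g^{-1} \rangle.
\end{equation}

\begin{theorem} \label{theorem-knop} {\rm (\cite[Satz 7.1]{Kno90}, \cite[Thm.8.17]{Tim11})}
Let $L$ be a connected reductive group acting on a smooth variety $F$. At a general point of $T^*F$ the space $\ker d\mu_F$ has dimension $2c_L(F)+r_L(F)$, and the restriction of $d\theta_F$ to it has rank $2c_L(F)$.
\end{theorem}

Let $M$ be a projective manifold. We set $H := \Aut^0(M)$, so $\fh = H^0(M,T_M)$. The following facts can be found in \cite[Ch.1, Ch.2]{BSU13}. The largest connected linear subgroup $H_{\aff} \subset H$ is normal, and $A := H/H_{\aff}$ is an abelian variety. The connected centre $S$ of $H$ surjects onto $A$. The stabiliser in $H$ of any point of $M$ is linear. Finally $H_{\aff} = R \rtimes L$, where $R$ is the unipotent radical and $L$ is any maximal connected reductive subgroup.

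Assume now that $M \subset X$ is normal split, and fix a retraction $s: T_X \otimes \sO_M \rightarrow T_M$. It defines a linear map and, by transposition, an embedding
$$
\sigma : \frg \rightarrow \fh, \quad a \mapsto s(a|_M), \qquad\qquad
\iota: T^*M \rightarrow T^*X, \quad (x,p) \mapsto (x, p \circ s).
$$
Let $\mu_M : T^*M \rightarrow \fh^*$ be the moment map for $H$. Since $s$ is the identity on $T_M$, the definitions yield
\begin{equation} \label{lifting}
\iota^* \theta_X = \theta_M, \qquad \mu_X \circ \iota = \sigma^* \circ \mu_M.
\end{equation}

A {\em dlog form} on a variety is a form $\sum a_i \, du_i/u_i$, where the $a_i \in \C$ are constants and the $u_i$ are non-zero rational functions.

\begin{lemma} \label{lemma-dlog}
Let $\pi: S \rightarrow A$ be a morphism from a smooth variety to an abelian variety, and let $\eta$ be a closed $1$-form on $S$. For very general $\zeta \in H^0(A,\Omega_A)$ the following holds: if $C \rightarrow S$ is a morphism from a smooth curve and $\eta+\pi^*\zeta$ pulls back to a dlog form on $C$, then $C \rightarrow A$ is constant.
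\end{lemma}

\begin{proof}
Consider the subspaces of $H^1(S,\C)$ that are defined over $\Q$ and do not contain the image of $H^0(A,\Omega_A)$. There are countably many, and we choose $\zeta$ such that the class of $\eta+\pi^*\zeta$ is in none of them.

Given $C$, we shrink it so that the functions $u_i$ become units. Let $E \subset H^1(S,\C)$ be the preimage of the span of the classes $[du/u] \in H^1(C,\C)$ with $u \in \sO(C)^*$. It is defined over $\Q$ and contains $[\eta+\pi^*\zeta]$. Thus it contains $[\pi^*\alpha]$ for every $\alpha \in H^0(A,\Omega_A)$. We can write $[\alpha|_C] = \sum b_i [dv_i/v_i]$ with units $v_i$ and constants $b_i$ that are linearly independent over $\Q$. The form $\alpha|_C$ is holomorphic on the smooth completion $\bar C$. Taking residues, we see that the $v_i$ have neither zeros nor poles on $\bar C$, so they are constant. As $H^1(\bar C,\C) \rightarrow H^1(C,\C)$ is injective, we get $\alpha|_C=0$ for every $\alpha$.
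\end{proof}

\section{Geometry of the cotangent bundle}

\begin{definition} \label{definition-type}
Let $Y$ be a smooth variety with a $1$-form $\theta$ and a morphism $\mu: Y \rightarrow \frg^*$. The pair $(\theta,\mu)$ is of type $(c,r)$ if there exist a subspace $\fa \subset \ft^*$ of dimension at most $r$, an \'etale morphism $Y' \rightarrow Y$, a morphism $g: Y' \rightarrow G$ and functions $p_j, q_j$ on $Y'$ such that
\begin{equation} \label{normal-form}
\chi := (g^{-1}\mu)|_{\fb} \mbox{ takes values in } \fa, \qquad
\theta = \langle \mu, dg \, g^{-1} \rangle + \sum_{j=1}^c p_j \, dq_j.
\end{equation}
\end{definition}

No action of $G$ on $Y$ is assumed. If $b: Y' \rightarrow B$ is a morphism, then replacing $g$ by $gb$ does not change $\chi$, and
\begin{equation} \label{change-g}
\langle \mu, d(gb) (gb)^{-1} \rangle = \langle \mu, dg \, g^{-1} \rangle + \langle \chi, db \, b^{-1} \rangle.
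\end{equation}

\begin{lemma} \label{lemma-type}
Let $X$ be a smooth $G$-variety, and let $y: Y \rightarrow T^*X$ be any morphism from a smooth variety. Then $(y^*\theta_X, \mu_X \circ y)$ is of type $(c_G(X), r_G(X))$.
\end{lemma}

\begin{proof}
Set $\mu = \mu_X \circ y$. Every element of $\frg^*$ has a conjugate vanishing on $\fu$. Hence on some \'etale $Y' \rightarrow Y$ there is a morphism $g : Y' \rightarrow G$ such that $g^{-1}\mu$ vanishes on $\fu$. Write $y' := g^{-1} \cdot y = (x,p)$, and let $V \subset X$ be the closure of $B \cdot x(Y')$.

Choose a transcendence basis $q_1, \ldots, q_{c'}$ of $\C(V)^B$. Choose also eigenfunctions $u_1, \ldots, u_{r'} \in \C(V)$ whose weights $\lambda_i$, normalised by $u_i(bx)=\lambda_i(b)u_i(x)$, form a basis of the group of weights. By Theorem \ref{theorem-vinberg} we have $c' \leq c_G(X)$ and $r' \leq r_G(X)$.

Consider the smooth points of $V$ at which the $q_j$ and $u_i^{\pm 1}$ are regular and their differentials form a basis of the conormal space of the $U$-orbit. They form a dense open subset of $V$. This subset is $B$-stable, so it meets $x(Y')$, and after shrinking $Y'$ it contains $x(Y')$. The covector $p$ vanishes on $\fu \cdot x$, so
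$$
p|_{T_xV} = \sum a_i \frac{du_i}{u_i} + \sum p_j \, dq_j
$$
with functions $a_i, p_j$ on $Y'$. Evaluating on $\fb \cdot x$ gives $\chi = \sum a_i \lambda_i$, so we let $\fa$ be the span of the $\lambda_i$. We pull back $u_i$ and $q_j$ to $Y'$ by $x$. Then \eqref{gauge} reads
$$
y^*\theta_X = \langle \mu, dg \, g^{-1} \rangle + \sum a_i \frac{du_i}{u_i} + \sum p_j \, dq_j.
$$
After a further \'etale base change there is a morphism $b: Y' \rightarrow T$ with $\lambda_i(b)=u_i$ for all $i$. By \eqref{change-g}, replacing $g$ by $gb$ absorbs the middle term.
\end{proof}

The data in \eqref{normal-form} may acquire poles when $(\theta,\mu)$ degenerates. The next lemma shows that they can be chosen again without poles.

\begin{lemma} \label{lemma-specialise}
Let $t: \mathcal Y \rightarrow \A^1$ be a smooth morphism with irreducible fibres, let $\theta$ be a relative $1$-form, and let $\mu: \mathcal Y \rightarrow \frg^*$ be a morphism. Assume that over $\C^*$ the family is a product $Y \times \C^*$, on which $(\theta,\mu)$ is the pull-back of a pair of type $(c,r)$ on $Y$. Then the restriction of $(\theta,\mu)$ to $Y_0 := t^{-1}(0)$ is of type $(c,r)$.
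\end{lemma}

\begin{proof}
Let $Y'$ be as in Definition \ref{definition-type}, and set $K := \C(Y')(t)$. This is a finite extension of $\C(\mathcal Y)$. Extracting a root of $t$ changes neither the assumptions nor $Y_0$, so by Abhyankar's lemma we can assume that the extension is unramified along $Y_0$. Let $\sO \subset K$ be a discrete valuation ring lying over $Y_0$. It has uniformiser $t$, and its residue field $k$ is a finite extension of $\C(Y_0)$. The module $\Lambda := \Omega_{\sO/\C[t]}$ is free of rank $m := \dim Y$, and $\Lambda/t\Lambda = \Omega_{k/\C}$. In what follows all differentials are relative, so $dt=0$.

Write $g = g_0 \gamma(t) n$ as in \eqref{iwasawa}. By \eqref{change-g}, the relations \eqref{normal-form} remain valid when $g$ is replaced by $g_0 \in G(\sO)$. Consequently
$$
\eta := \sum p_j \, dq_j = \theta - \langle \mu, dg_0 \, g_0^{-1} \rangle \in \Lambda.
$$
Let $c' \leq c$ be the transcendence degree of $K_1 := \C(t,q_1,\ldots,q_c)$ over $\C(t)$, and let $k_1$ be the residue field of $\sO \cap K_1$. The transcendence degree of $k/k_1$ is at most that of $K/K_1$, which is $m-c'$. Thus there exist $q_1', \ldots, q'_{c'} \in \sO \cap K_1$ whose residues are algebraically independent over $\C$. Their differentials are part of a basis of $\Lambda$, and therefore form a basis of $\Omega_{K_1/\C(t)}$. It follows that $\eta = \sum p_j' \, dq_j'$ with $p_j' \in K$, and $\eta \in \Lambda$ implies $p_j' \in \sO$. Reducing $g_0, p_j', q_j'$ modulo $t$, we obtain \eqref{normal-form} over the field $k$, with the same subspace $\fa$.
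\end{proof}

Next we see what the normal form says about the fibres of $\mu$.

\begin{lemma} \label{lemma-bruhat}
Let $\xi \in \frg^*$, and let $g: Y \rightarrow G$ be a morphism from a smooth variety such that $g^{-1}\xi$ vanishes on $\fu$. Then $\langle \xi, dg \, g^{-1} \rangle$ is a dlog form.
\end{lemma}

\begin{proof}
Translating $\xi$ and $g$ by the same element of $G$, we can assume that $\xi$ vanishes on $\fu$. The function $\chi = (g^{-1}\xi)|_{\fb}$ takes values in one $W$-orbit, so it is constant. A dense open subset of $Y$ is mapped to a single Bruhat cell. There we have $g = nwb$, where $w$ is constant and $n, b$ are morphisms to $U$ and $B$. Hence
$$
\langle \xi, dg \, g^{-1} \rangle = \langle \xi, dn \, n^{-1} \rangle + \langle g^{-1}\xi, b^{-1} db \rangle = \langle \chi, b^{-1} db \rangle.
$$
This is the pull-back of an invariant form on the torus $B/U$.
\end{proof}

\begin{lemma} \label{lemma-isotropic}
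Let $(\theta,\mu)$ be a pair of type $(c,r)$ on $Y$ such that $\omega = d\theta$ is symplectic. At a general point of $Y$, every $\omega$-isotropic subspace $I \subset \ker d\mu$ has dimension at most $c+r$.
\end{lemma}

\begin{proof}
On $Y'$ we have $\omega = \omega_1+\omega_2$ with $\omega_1 = d\langle \mu, dg \, g^{-1}\rangle$ and $\omega_2 = \sum dp_j \wedge dq_j$. We shrink $Y'$ so that $\mu$ and $\chi$ have constant rank. The value of $\mu$ determines that of $\chi$ up to finitely many choices, so $\ker d\mu \subset \ker d\chi$. We claim that
\begin{equation} \label{orthogonal}
\omega_1(\ker d\mu, \ker d\chi)=0.
\end{equation}
Let $\Gamma$ be a component of a fibre of $\chi$. Then $\mu(\Gamma)$ lies in finitely many coadjoint orbits, so a dense open subset of $\Gamma$ is mapped to one orbit $G\xi$. \'Etale locally on this subset we can write $\mu = h\xi$, where $h$ is the pull-back by $\mu$ of a local section of $G \rightarrow G\xi$. With $g' := h^{-1}g$ we have
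$$
\langle \mu, dg \, g^{-1} \rangle = \langle \mu, dh \, h^{-1} \rangle + \langle \xi, dg' \, g'^{-1} \rangle.
$$
The first summand is a pull-back by $\mu$, and the second is closed by Lemma \ref{lemma-bruhat}. This proves \eqref{orthogonal} on a dense subset of $\Gamma$, hence on all of $\Gamma$.

By \eqref{orthogonal} the forms $\omega$ and $\omega_2$ agree on $I \times \ker d\chi$. In particular $I$ is isotropic for $\omega_2$. Since $\omega_2$ has rank at most $2c$, the subspace $I_0 := I \cap \ker \omega_2$ has codimension at most $c$ in $I$. Moreover $I_0$ is $\omega$-orthogonal to $\ker d\chi$, which has codimension at most $r$. Thus $\dim I_0 \leq r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Set $c = c_G(X)$ and $r=r_G(X)$. We say that a smooth $H$-variety $V$ is of type $(c,r)$ if the pair $(\theta_V, \sigma^* \circ \mu_V)$ on $T^*V$ is of type $(c,r)$. By \eqref{lifting} and Lemma \ref{lemma-type}, the manifold $M$ is of type $(c,r)$.

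{\em Step 1. Removing the unipotent radical.}
Consider a smooth family of $H$-varieties over $\A^1$ that is equivariantly isomorphic to $V \times \C^*$ over $\C^*$, and let $V_0$ be its special fibre. If $V$ is of type $(c,r)$, so is $V_0$: apply Lemma \ref{lemma-specialise} to the relative cotangent bundle, with its relative Liouville form and moment map. Moreover the dimension of orbits is lower semicontinuous. Thus $c_L$ and $c_L+r_L$ are at least as large on $V_0$ as on $V$.

We use two such families. Let $Z \subset M$ be a closed $H$-orbit. The deformation to the normal cone degenerates $M$ to the total space of $N := N_{Z/M}$. The unipotent group $R$ has a fixed point in $Z$ and is normal in $H$, so it acts trivially on $Z$. Define subbundles by $N_0=0$ and $N_{i+1}/N_i = (N/N_i)^R$. They are $H$-stable and exhaust $N$. The Rees construction for this filtration degenerates $N$ to the total space $M_0$ of $\bigoplus N_{i+1}/N_i$. Hence $M_0$ is of type $(c,r)$, the group $R$ acts trivially on it, and it suffices to prove the two inequalities for $M_0$.

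{\em Step 2. The moment map of $M_0$.}
Fix $z \in Z$, and let $F \subset M_0$ be the preimage of the orbit $Lz = H_{\aff}z$. This is a smooth $L$-variety. Choose a complement $\fv$ to $\fh_{\aff}$ in $\fh$ that is contained in the Lie algebra of $S$. Then
$$
\fh = \mathfrak l \oplus \mathfrak r \oplus \fv, \qquad \fv^* = H^0(A,\Omega_A).
$$
The stabiliser of $z$ is linear, so its Lie algebra lies in $\fh_{\aff}$. Hence $T_xM_0 = T_xF \oplus \fv$ for $x \in F$, and the action map $S \times F \rightarrow M_0$ is smooth and surjective. Since $S$ commutes with $L$, we get
\begin{equation} \label{invariants-F}
c_L(M_0) = c_L(F)+\dim A, \qquad r_L(M_0)=r_L(F).
\end{equation}
We also have $T^*M_0|_F = T^*F \times \fv^*$, and a smooth surjective morphism
$$
e: S \times T^*F \times \fv^* \rightarrow T^*M_0, \qquad (h,y,\zeta) \mapsto h \cdot (y,\zeta).
$$
Let $\mu_F: T^*F \rightarrow \mathfrak l^*$ be the moment map for $L$. As $S$ is central and $R$ acts trivially, we obtain, using \eqref{gauge},
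\begin{equation} \label{pullback-e}
\mu_{M_0} \circ e = (\mu_F(y),0,\zeta), \qquad e^*\theta_{M_0} = \theta_F + \langle \mu_{M_0} \circ e, dh \, h^{-1} \rangle.
\end{equation}

{\em Step 3. The second inequality.}
Let $y \in T^*F$ be general. By Theorem \ref{theorem-knop} the kernel of $d\mu_F$ at $y$ contains an isotropic subspace $I_F$ of dimension $c_L(F)+r_L(F)$. By \eqref{pullback-e} we can view $I_F$ as an isotropic subspace of $\ker d\mu_{M_0}$ at $(y,\zeta)$. The space $\fv \cdot (y,\zeta)$ lies in this kernel because $\fv$ is central. It is orthogonal to this kernel because it is tangent to the $H$-orbit. Thus $I_F \oplus \fv \cdot (y,\zeta)$ is an isotropic subspace of $\ker d\mu_{M_0} \subset \ker d(\sigma^* \circ \mu_{M_0})$. Translating by $S$ gives such a subspace at a general point of $T^*M_0$. Now Lemma \ref{lemma-isotropic} yields
$$
c_L(F)+r_L(F)+\dim A \leq c+r,
$$
and we conclude by \eqref{invariants-F}.

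{\em Step 4. The first inequality.}
Let $Y' \rightarrow T^*M_0$ be as in Definition \ref{definition-type}. Let $y \in T^*F$ be general, and let $\Phi$ be a smooth connected open neighbourhood of $y$ in its $\mu_F$-fibre on which $d\theta_F$ has constant rank $2c_L(F)$. For $\zeta \in \fv^*$, the map $\mu_{M_0} \circ e$ is constant on $S \times \Phi \times \{\zeta\}$. By \eqref{pullback-e} the Liouville form restricts there to
$$
\theta_F + \eta + \pi^*\zeta,
$$
where $\pi: S \rightarrow A$ is the projection and $\eta$ is an invariant form on $S$ that does not depend on $\zeta$. The form $\eta$ is closed since $S$ is commutative. We choose $\zeta$ very general, so that Lemma \ref{lemma-dlog} applies and $e(S \times \Phi \times \{\zeta\})$ meets the image of $Y'$.

We pull back \eqref{normal-form} and apply Lemma \ref{lemma-bruhat}. This gives an \'etale morphism $\Psi \rightarrow S \times \Phi$, constants $a_i$ and units $u_i$ on $\Psi$ such that
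\begin{equation} \label{on-fibre}
\theta_F + \eta + \pi^*\zeta = \sum a_i \frac{du_i}{u_i} + \sum_{j=1}^c p_j \, dq_j.
\end{equation}
Let $\Gamma \subset \Psi$ be a component of a general fibre of $(q_1,\ldots,q_c)$, so
$$
\dim \Gamma \geq \dim S + \dim \Phi - c.
$$
The last sum in \eqref{on-fibre} vanishes on $\Gamma$. Differentiating, we see that the image of $\Gamma$ in $\Phi$ is isotropic for $d\theta_F$. Its dimension is therefore at most $\dim \Phi - c_L(F)$. On a curve contained in a fibre of $\Gamma \rightarrow \Phi$, the form $\eta+\pi^*\zeta$ is dlog by \eqref{on-fibre}. By Lemma \ref{lemma-dlog} the components of these fibres are mapped to points of $A$. They are quasi-finite over $S$, so they have dimension at most $\dim S - \dim A$. Altogether
$$
\dim \Gamma \leq \dim \Phi - c_L(F) + \dim S - \dim A.
$$
Hence $c_L(F)+\dim A \leq c$, and we conclude again by \eqref{invariants-F}.
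\end{proof}

\begin{remark} \label{remark-sharp}
For every projective manifold $M$, both inequalities are equalities for $M \times \{pt\} \subset M \times \PP^k$ with $G = L \times SL_{k+1}$. The rank by itself is not monotone. Indeed, let $M$ be the blow-up of $\PP^2$ in a point, so $r_L(M)=1$. Let $X$ be the blow-up of $M \times \PP^1$ in many general points. Then $M \times \{0\}$ is normal split in $X$, but $\Aut^0(X)$ is trivial and $r_G(X)=0$. Finally, one cannot omit the assumption that $M$ is projective, since every smooth affine subvariety is normal split.
\end{remark}

\section{Horospherical and toric varieties} \label{section-horo}

Theorem \ref{theorem-spherical}(a) is the case $c_G(X)=0$ of Theorem \ref{theorem-main}. In this section $X$ is horospherical, which includes the toric case. Thus $M$ is spherical, hence rational, and $H$ is linear. The additional feature is that the map $g$ in \eqref{normal-form} can be taken to depend only on the point of $M$.

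\begin{definition} \label{definition-frame}
A horospherical presentation of a smooth $H$-variety $V$ consists of a rational map $g: V \dashrightarrow G$, elements $v_i \in \fh$ and functions $u_i \in \C(V)^*$ with the following properties.
\begin{enumerate}[\rm (i)]
\item There is a linear map $\tau: \fb \rightarrow \fh$ vanishing on $\fu$ such that $\sigma(\Ad(g(x))b)_x = \tau(b)_x$ for all $b \in \fb$ and general $x \in V$.
\item For general $x \in V$ one has
\begin{equation} \label{identity}
\id_{T_xV} = \sigma(dg \, g^{-1})_x + \sum (v_i)_x \otimes \frac{du_i}{u_i}.
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma} \label{lemma-frame-exists}
The manifold $M$ has a horospherical presentation. If $G$ is a torus, one can take $g=1$.
\end{lemma}

\begin{proof}
The set $G \cdot X^U$ is closed and dense in $X$, so every orbit contains a $U$-fixed point. There are finitely many orbits, so a dense open subset of $M$ lies in one orbit $Gx_0$ with $x_0 \in X^U$. By \cite[Prop.2.2]{Pas08} the normaliser $P$ of the stabiliser $G_{x_0}$ is a parabolic subgroup containing $B$, and $P/G_{x_0}$ is a torus. In particular $Px_0 = Tx_0$. The map $G \rightarrow G/P$ is Zariski locally trivial, so $M \dashrightarrow G/P$ lifts to $g: M \dashrightarrow G$. If $G=T$ we take $g=1$.

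The point $x' := g(x)^{-1}x$ lies in the torus $Tx_0$. Let $u_i(x)$ be its coordinates. Then $dx' = \sum (t_i)_{x'} \otimes du_i/u_i$ with $t_i \in \ft$, and hence
\begin{equation} \label{dx}
dx = (dg \, g^{-1})_x + \sum (\Ad(g)t_i)_x \otimes \frac{du_i}{u_i}.
\end{equation}
For $b \in \fb$ consider the rational vector field $\tau(b): x \mapsto s((\Ad(g(x))b)_x)$ on $M$. It vanishes for $b \in \fu$, because $U$ fixes $x'$. As a fibrewise linear function on $T^*M$ it equals $\langle \chi, b\rangle$, where $\chi = (g^{-1}(\mu_X \circ \iota))|_{\fb}$. The composition of $\chi$ with the finite map $\ft^* \rightarrow \ft^*/W$ is regular, and $T^*M$ is normal, so $\chi$ is regular. Thus $\tau(b) \in H^0(M,T_M) = \fh$, which proves (i). Applying $s$ to \eqref{dx} gives (ii) with $v_i = \tau(t_i)$.
\end{proof}

Theorem \ref{theorem-spherical}(b) is now a consequence of the next statement.

\begin{lemma} \label{lemma-horo}
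A smooth $H$-variety $V$ with a horospherical presentation is a horospherical $L$-variety.
\end{lemma}

\begin{proof}
By the Bruhat decomposition it suffices to find a point that has a dense $L$-orbit and is fixed by a maximal unipotent subgroup $U_L \subset L$. We use induction on $\dim V$. By \eqref{identity} the group $H$ has a dense orbit in $V$. If this orbit is complete, it is a flag variety of $L$ and we are done. Otherwise we replace $V$ by a smooth projective equivariant completion of the orbit with simple normal crossing boundary. Let $E$ be a boundary component, and let $z$ be a uniformiser at its generic point.

Write $g = g_0\gamma(z)n$ as in \eqref{iwasawa}. As $B$ acts trivially on $\fb/\fu$, property (i) also holds for $g_0$, and
$$
\sigma(dg \, g^{-1})_x = \sigma(dg_0 \, g_0^{-1})_x + \tau(\gamma)_x \otimes \frac{dz}{z}.
$$
Writing $u_i = z^{m_i}u_i'$ with units $u_i'$, we can therefore rewrite \eqref{identity} as
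$$
\id_{T_xV} = \sigma(dg_0 \, g_0^{-1})_x + \sum (v_i)_x \otimes \frac{du'_i}{u'_i} + v_x \otimes \frac{dz}{z}
$$
for some $v \in \fh$. All other terms are regular at a general point of $E$, so $v$ vanishes on $E$. Restricting the identity to $T_E$ shows that $E$ has a horospherical presentation. By induction $E$ is horospherical.

All the vector fields in $\fh$ are tangent to $E$. Hence the same identity, taken modulo $T_E$, shows that $v$ acts non-trivially on the normal bundle of $E$. Let $K$ be the identity component of the kernel of $H \rightarrow \Aut(E)$. Since $E$ is projective, $K$ acts on the normal bundle by a character, which is non-trivial by what we have just seen. The group $K$ is normal in $H$, so one of its Levi subgroups is contained in $L$. Thus the character is non-trivial on the normal subgroup $(K \cap L)^0$ of $L$, and therefore on its radical, which is central in $L$.

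We obtain a central one-parameter subgroup of $L$ that fixes $E$ pointwise and has positive weight on the normal bundle. By \cite{BB73} the attracting set of $E$ is open in $V$ and is an $\A^1$-bundle over $E$. The projection is $L$-equivariant, and the one-parameter subgroup is transitive on the complement of the origin in each fibre. Let $x \in E$ be a $U_L$-fixed point with dense $L$-orbit. The unipotent group $U_L$ acts on the fibre over $x$ and fixes its origin, so it acts trivially. Any other point of this fibre has the required properties.
\end{proof}

For the toric case we use the generalised Euler sequence of Jaczewski \cite{Jac94}. The end of the proof is a variant of his characterisation of toric varieties.

\begin{proof}[Proof of Theorem \ref{theorem-spherical}(c)]
By Lemma \ref{lemma-frame-exists} we have $\id_{T_M} = \sum v_i \otimes du_i/u_i$. Write $\mathrm{div}(u_i) = \sum_k m_{ik}E_k$ with distinct prime divisors $E_k$. Taking residues, we see that the vector field $w_k := \sum_i m_{ik}v_i$ vanishes on $E_k$.

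Since $M$ is rational, $\Pic(M)$ is free of finite rank and $H^1(M,\sO_M)=0$. Let $\hat M \rightarrow M$ be the universal torsor under the torus $T_0 = \mathrm{Hom}(\Pic(M),\C^*)$. Sections of line bundles on $M$ are homogeneous functions on $\hat M$, and we denote by $z_k$ an equation of $E_k$. The $T_0$-invariant vector fields on $\hat M$ form a vector bundle $\mathcal A$ on $M$, with an exact sequence
$$
0 \rightarrow \ft_0 \otimes \sO_M \rightarrow \mathcal A \rightarrow T_M \rightarrow 0.
$$
Up to a non-zero constant, the class of this extension is the injective map $c_1: \ft_0^* = \Pic(M) \otimes \C \rightarrow H^1(M,\Omega_M)$. Define
$$
j: \mathcal A \rightarrow \bigoplus_k \sO_M(E_k), \qquad D \mapsto (Dz_k)_k.
$$
As $E_k$ is reduced and connected, we have $H^1(M,\sO_M(-E_k))=0$. Hence the maps $w_k/z_k: \sO_M(E_k) \rightarrow T_M$ lift to $\mathcal A$, and we let $j'$ be the sum of these lifts. The image of $j'j(D)$ in $T_M$ is
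$$
\sum_k \frac{Dz_k}{z_k} \, w_k = \sum_i \frac{Du_i}{u_i} \, v_i,
$$
which is the image of $D$. So $j'j$ induces the identity on $T_M$. The induced endomorphism of $\ft_0$ then fixes the extension class, so it is the identity as well. Thus $j'j$ is an automorphism, and $j$ is a split injection.

By the exchange property in the Krull--Schmidt theorem \cite{Ati56}, there is a set of indices $I$ such that $j$ induces an isomorphism $\mathcal A \simeq \bigoplus_{k \in I}\sO_M(E_k)$. This means that $(z_k)_{k \in I}: \hat M \rightarrow \A^I$ is \'etale. The vector fields $z_k \, \partial/\partial z_k$ are $T_0$-invariant and commute, and their images generate $T_M$ at a general point. The smallest algebraic subgroup $T_1 \subset H$ whose Lie algebra contains these images is connected and commutative. It acts faithfully with a dense orbit, so $\dim T_1 = \dim M$. The Laurent monomials of degree zero in the $z_k$, $k \in I$, form a lattice of rank at least $|I|-\rho(M) = \dim M$. They are eigenfunctions of $T_1$ with distinct characters. Hence $T_1$ is a torus.
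\end{proof}

\section{The Picard number in the homogeneous case} \label{section-picard}

Let $G$ be semisimple of rank $n$. A real cocharacter $\lambda$ of a maximal torus of $G$ defines a filtration of $\frg$, where $\frg_{\geq a}(\lambda)$ is the sum of the weight spaces of weight at least $a$. These filtrations form the vectorial building $\mathcal B$ of $G$, that is, the Euclidean cone over the Tits building. With the metric given by the Killing form it is a CAT(0) space. It is covered by apartments isometric to $\mathbb R^n$, one for each maximal torus, and any two points lie in a common apartment.

The space $\mathcal B$ has geometric dimension $n$, so Helly's theorem holds in the following form (\cite[Thm.1.1]{Iva14}, see also \cite{Kle99}): a finite family of convex subsets of $\mathcal B$ has a common point if every subfamily with at most $n+1$ members has one.

For $\xi \in \frg$ set $C(\xi) := \{\lambda \in \mathcal B \mid \xi \in \frg_{\geq 1}(\lambda)\}$. This set meets every apartment in a convex polyhedron, so it is convex. For a tuple $\xi = (\xi_1,\ldots,\xi_m)$ contained in the nilradical of some Borel subalgebra, set
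$$
\nu(\xi) := \inf \{ \|\lambda\| \mid \lambda \in C(\xi_1) \cap \dots \cap C(\xi_m) \}.
$$
Let $\xi^{(k)}$ be the tuple obtained by omitting $\xi_k$. The first part of the next lemma is Kempf's construction \cite{Kem78}.

\begin{lemma} \label{lemma-helly}
The infimum is attained at a unique point $\lambda(\xi)$, and $\nu$ is a constructible function. If $m>n$, then $\nu(\xi^{(k)})=\nu(\xi)$ for some $k$. For any such $k$ we have $\lambda(\xi^{(k)})=\lambda(\xi)$.
\end{lemma}

\begin{proof}
For a set $\Sigma$ of roots of $T$ lying in an open half-space, let $\lambda_\Sigma$ be the shortest real cocharacter of $T$ that is at least $1$ on $\Sigma$. Then $\nu(\xi)$ is the minimum of $\|\lambda_\Sigma\|$ over the finitely many $\Sigma$ with $\xi \in G \cdot (\bigoplus_{\alpha \in \Sigma}\frg_\alpha)^m$. This gives existence and constructibility. Uniqueness follows from convexity, and it implies the last assertion.

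Assume that $m>n$ and $\nu(\xi^{(k)})<\nu(\xi)$ for all $k$. Consider the $m$ sets $C(\xi_k)$ together with the open ball of radius $\nu(\xi)$ around the origin. Any $m$ of these $m+1$ convex sets have a common point. By Helly's theorem all of them do, contradicting the definition of $\nu(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-picard}]
By \cite{FH22}, or by Theorem \ref{theorem-main}, the manifold $M$ is rational homogeneous. Thus $H$ is semisimple and $M = H/Q$ with $Q$ parabolic. We identify $\frg$ and $\fh$ with their duals by the Killing forms. The moment maps then identify the cotangent spaces of $X$ and $M$ with the nilradicals of the isotropy algebras.

Set $m = \rho(M)$, and suppose that $m>n$. Let $\alpha_1,\ldots,\alpha_m$ be the simple roots of $H$ that occur in the nilradical of $\mathfrak q$, and let $e_k, f_k$ be root vectors for $\alpha_k$ and $-\alpha_k$. For $h \in H$ set
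$$
\xi_k(h) := \sigma^*(\Ad(h)e_k) \in \frg.
$$
By \eqref{lifting}, all the $\xi_k(h)$ lie in the nilradical of the isotropy algebra of the point $hQ \in X$. By Lemma \ref{lemma-helly} there are an index $k$ and a dense open subset $H' \subset H$ on which $\nu(\xi^{(k)}(h)) = \nu(\xi(h))$. Hence
$$
\xi_k(h) \in \frg_{\geq 1}\big(\lambda(\xi^{(k)}(h))\big) \qquad \mbox{for all } h \in H'.
$$
Fix $h \in H'$ and set $h_t := h\exp(tf_k)$. Since $[f_k,e_l]=0$ for $l \neq k$, the tuple $\xi^{(k)}(h_t)$ does not depend on $t$. Therefore $\xi_k(h_t)$ lies in the nilradical of a fixed Borel subalgebra $\fb' \subset \frg$. In other words it is orthogonal to $\fb'$.

Consider the curve $y(t) := (h_tQ, \Ad(h_t)e_k)$ in $T^*M$. We have $\mu_X(\iota(y(t))) = \xi_k(h_t)$, so the covector $\iota(y(t))$ is conormal to the $B'$-orbit of $h_tQ$ in $X$. There are only finitely many $B'$-orbits, so $h_tQ$ stays in one of them for all but finitely many $t$. It follows that $y^*\theta_M = (\iota \circ y)^*\theta_X = 0$. On the other hand \eqref{gauge} gives $y^*\theta_M = \langle e_k, f_k \rangle \, dt \neq 0$, a contradiction.
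\end{proof}

\end{document}
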